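\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,lined,noend]{algorithm2e}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\OPT}{\textup{\textsc{Opt}}}
\newcommand{\ALG}{\textup{\textsc{Alg}}}
\newcommand{\LoC}{\textsc{LearnOrCover}}

\begin{document}

\title{A Reweighting Perspective on Random-Order Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
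\maketitle

\begin{abstract}
  Online set cover with $m$ sets and $n$ elements admits an
  $O(\log mn)$-competitive algorithm when the elements arrive in random order.
  So do set multicover, covering integer programs, and non-metric facility
  location. The known proofs show that the algorithm learns an optimal
  fractional solution, using either a KL-divergence potential or a regret bound
  for stochastic mirror descent.

  \medskip
  We give a short, elementary proof of all four results. Our algorithm keeps a
  weight for each set, and we show that the total weight can grow only as fast
  as the uncovered part of the instance shrinks. The weights of the optimal
  sets grow exponentially with the algorithm's cost, so this cost must be
  small. The algorithm needs no estimate of the optimum, and each application
  amounts to computing one marginal cost. The same proof handles set multicover
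  with arbitrary costs.
\end{abstract}

\section{Introduction}

An instance of online \emph{set cover} has $m$ sets with known costs and an
unknown universe $\cU$ of $n$ elements. Each element arrives with the list of
sets that contain it, and one of these sets must be bought before the next
element arrives. For adversarial arrival orders, Alon et al.~\cite{AAABN09}
obtained a competitive ratio of $O(\log m\log n)$. This is tight for efficient
algorithms under a standard complexity assumption~\cite{Kor04}, and tight up to
$\log\log$ factors for all algorithms~\cite{Lev26}.

The picture changes when the adversary fixes the instance but the order is
uniformly random. Gupta, Kehne, and Levin~\cite{GKL21,GKL24} showed that their
\LoC{} algorithms are then $O(\log mn)$-competitive, for set cover and for
several generalizations. They analyze each problem with a potential that
includes the KL divergence to an optimal fractional solution. Gupta, Molinaro,
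and Russo~\cite{GMR25} unified and simplified these analyses by reducing them to
online convex optimization.

Their proof, the simplest we know of, still has several layers. It establishes
a regret bound for stochastic mirror descent using local norms. For each problem
it designs a concave gain function, and compares it with the true progress
through a probabilistic inequality. Finally, it relies on an estimate of the
optimum, which is maintained by solving linear programs and restarting. How much
of this does the theorem require?

\subsection{Our Results}

We prove the main theorem of~\cite{GMR25} without any of these ingredients.

\begin{theorem*}
  Each of the following problems has a randomized polynomial-time algorithm that
  is $O(\log mn)$-competitive in the random-order model:
  \begin{enumerate}[nosep,label=(\roman*)]
  \item weighted set cover,
  \item set multicover, with unit or arbitrary costs,
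  \item covering integer programs without box constraints, and
  \item non-metric facility location.
  \end{enumerate}
\end{theorem*}

All four parts follow from one algorithm, which is told neither $n$ nor the
optimal cost. Its analysis consists of three short lemmas and one standard fact
about diminishing returns, which we also prove. Part~(ii) is stated
in~\cite{GMR25} for unit costs only; general costs take no extra work here.

\subsection{Our Techniques}

Consider unit costs first, and give every set weight $1$. When an uncovered
element $e$ arrives, buy a set containing it, buy a random set $S$ drawn in
proportion to the weights, and double the weight of every set containing $e$.
Because the order is random, the number $\Pr[e\in S]$ has two meanings. It is
the expected fraction of the weight that gets doubled, and it is also the
expected fraction of the uncovered elements that $S$ covers. Hence
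\[
  (\text{total weight})\times(\text{number of uncovered elements})
\]
is a supermartingale that starts at $mn$. On the other hand, every uncovered
arrival doubles the weight of some optimal set. This can go on for only
$O(\log mn)$ arrivals per optimal set.

Two difficulties appear when we pass to general costs.
\begin{enumerate}
\item The total weight grows linearly in the savings that individual sets offer,
  but the savings of a sample of many sets can overlap. We therefore draw the
  sample \emph{first}, and reward each set only for what it would save \emph{on
  top of the sample}. By diminishing returns, the growth of the weight is then
  bounded in expectation by the true savings of the sample. No surrogate gain
  function is needed.
\item The sample needs a budget $\beta$. Earlier algorithms set $\beta$ to about
  the optimal cost, so that an optimal solution is among the vectors they can
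  learn. We never compare our weights with such a vector, and only need $\beta$
  to exceed the cost of a \emph{single} element. When it does not, we raise
  $\beta$ and carry on, since this can only lower our potential.
\end{enumerate}

\textbf{Paper Organization:} Section~\ref{sec:prelims} records the facts we use
about diminishing returns. Section~\ref{sec:warmup} completes the unit-cost
argument above; nothing later depends on it. Section~\ref{sec:framework} gives
the general algorithm and its analysis, and Section~\ref{sec:applications}
derives the theorem.

\subsection{Related Work}

Our algorithm belongs to the \LoC{} family~\cite{GKL21,GKL24}. From there we
take the combination of backup purchases, sampling at a rate proportional to the
backup cost, and cost-scaled multiplicative updates, as well as the idea of
tracking the logarithm of the total remaining backup cost. The formulation in
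terms of augmentation costs and the half-covering device of
Section~\ref{sec:cip} follow~\cite{GMR25}.

Raising weights on an element missed by a weighted sample, and then comparing
the total weight with that of an optimal set, is the reweighting method of
Clarkson~\cite{Cla93,Cla95} and Br\"onnimann and Goodrich~\cite{BG95}; see
also~\cite{AHK12}. Those offline algorithms control the total weight by updating
only when it grows little. Our contribution is to charge its growth to the
coverage of unseen elements, and to carry this out for general costs without
knowing the optimum.

For elements drawn from a known distribution, an $O(\log mn)$ bound goes back to
Grandoni et al.~\cite{GGLMSS13}. Random-order covering algorithms also serve as
subroutines in prophet and sample-based models~\cite{GKL24,HKLNP26}. Gupta and
Singla~\cite{GS20} survey the random-order model.

\section{Diminishing Returns}\label{sec:prelims}

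There are $m$ resources with costs $c_i\ge0$, and a vector $x\in\Z_+^m$ records
how many copies of each have been bought. Let $\one_i$ be the $i$th unit vector
and let $u_+=\max(u,0)$. For a function $\kappa:\Z_+^m\to\R_+$, the
\emph{marginal saving} of resource $i$ at $x$ is
$\Delta(i\mid x):=\kappa(x)-\kappa(x+\one_i)$.

\begin{definition}[Admissible Costs]
  The function $\kappa$ is \emph{admissible} if, for all $i$ and all $x\le y$,
  \[ 0\le\Delta(i\mid y)\le\Delta(i\mid x)\le c_i. \]
\end{definition}

A \emph{random rounding} of $\mu\in\R_+^m$ is a vector $B$ with independent
coordinates $B_i\in\{\lfloor\mu_i\rfloor,\lfloor\mu_i\rfloor+1\}$ such that
$\EE[B_i]=\mu_i$. The next lemma is a standard telescoping argument for
submodular functions; part~(b) is a variant of the concavity of the multilinear
extension in non-negative directions~\cite{CCPV11}.

\begin{lemma}[Telescoping]\label{lem:tel}
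  Let $\kappa$ be admissible and $x\in\Z_+^m$.
  \begin{enumerate}[nosep,label=(\alph*)]
  \item For every $z\in\Z_+^m$, we have
    $\kappa(x)\le\kappa(z)+\sum_i z_i\,\Delta(i\mid x)$.
  \item If $B$ is a random rounding of $\mu$, then
    $\sum_i\mu_i\,\EE[\Delta(i\mid x+B)]\le\EE[\kappa(x)-\kappa(x+B)]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), add $z$ to $x$ one copy at a time. Each copy of $i$ saves at most
  $\Delta(i\mid x)$, and we end at $\kappa(x+z)\le\kappa(z)$.

  For (b), let $y^i$ be the vector $x+B$ with $B_i$ replaced by
  $\lfloor\mu_i\rfloor$. When $B$ is added to $x$ one copy at a time, each copy
  of $i$ is added to a vector that is at most $y^i$. Hence
  $\kappa(x)-\kappa(x+B)\ge\sum_iB_i\,\Delta(i\mid y^i)$. Now take expectations,
  and use that $y^i$ is independent of $B_i$ and that $y^i\le x+B$.
\end{proof}

\section{Warm-Up: Random-Order Unweighted Set Cover}\label{sec:warmup}

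Every set starts with weight $1$. Each element $e$ that arrives uncovered
triggers a \emph{round}. In it we buy a set $S$ drawn with probability
proportional to its weight, buy any set containing $e$, and then double the
weights of all sets containing $e$.

\begin{theorem}
  If the optimal cover has $k$ sets, this algorithm buys at most
  $2k(\log_2(mn)+3)$ sets in expectation.
\end{theorem}

\begin{proof}
  Let $T$ be the number of rounds. Let $W_j$ be the total weight and $\cV_j$ the
  set of uncovered elements after $\min(j,T)$ rounds. Condition on the first $j$
  rounds, and suppose $\cV_j\ne\emptyset$. The element $e$ of the next round is
  uniform in $\cV_j$ and independent of the sampled set $S$. With
  $q:=\Pr[e\in S]$, we have
  \[
    \EE[W_{j+1}]=(1+q)\,W_j \qquad\text{and}\qquad
    \EE\big[|\cV_j\setminus S|\big]=(1-q)\,|\cV_j|.
  \]
  Since $W_{j+1}$ depends only on $e$ and $\cV_{j+1}\subseteq\cV_j\setminus S$,
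  we get $\EE\big[W_{j+1}|\cV_{j+1}|\big]\le(1-q^2)\,W_j|\cV_j|$. Thus,
  unconditionally, $\EE\big[W_j|\cV_j|\big]\le mn$ for all $j$.

  Each round doubles the weight of one of the $k$ optimal sets. So $T>j$ implies
  $W_j\ge2^{j/k}$ and $|\cV_j|\ge1$, and Markov's inequality gives
  $\Pr[T>j]\le\min(1,mn\,2^{-j/k})$. Summing over $j\ge0$ yields
  $\EE[T]\le k\log_2(mn)+1+2k$, and a round buys at most two sets.
\end{proof}

\section{Reweighting for Random-Order Admissible Problems}\label{sec:framework}

\subsection{General Problem Formulation}

Each element $e\in\cU$ has an admissible \emph{augmentation cost} $\kappa_e$,
with marginals $\Delta_e$, which is revealed when $e$ arrives. Think of
$\kappa_e(x)$ as the cost of serving $e$ if we already own $x$. The elements
arrive in a uniformly random order $e^1,\dots,e^n$. The algorithm starts with
$x^1=0$. At time $t$ it pays $\kappa_{e^t}(x^t)$, and may then buy resources to
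reach $x^{t+1}\ge x^t$. We compare
\[
  \ALG:=\ip{c,x^{n+1}}+\sum_t\kappa_{e^t}(x^t)
  \qquad\text{with}\qquad
  \OPT:=\min_{z\in\Z_+^m}\Big(\ip{c,z}+\sum_{e\in\cU}\kappa_e(z)\Big).
\]
A resource of cost zero has no effect on any admissible function, so we discard
such resources and assume $c_i>0$. (If none remain, then $\ALG=\OPT$.)

\subsection{The Algorithm}

Algorithm~\ref{alg:main} keeps a weight $w_i$ for each resource and a budget
$\beta$. In each step it draws a \emph{batch} $B$ of expected cost $\beta$,
split among the resources in proportion to their weights. The weight update uses
the batch whether or not it is bought. To allow $\beta=0$, we read $0/0$ as $0$,
and $a/0$ as $\infty$ for $a>0$.

\begin{algorithm}[h]
  \DontPrintSemicolon
  \caption{\textsc{Reweight}}\label{alg:main}
  $x\gets0$, \ $\beta\gets0$, \ and $w_i\gets1$ for all $i$\;
  \ForEach{time $t=1,2,\ldots$}{
    Draw a random rounding $B$ of $\mu$, where $\mu_i=\beta w_i/(c_iW)$ and
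    $W=\sum_jw_j$\;
    Receive $e=e^t$, pay $\kappa_e(x)$, and let
    $p\gets\min(1,\kappa_e(x)/\beta)$\;
    \eIf{$\kappa_e(x)\le\beta$}{
      $w_i\gets w_i\cdot\big(1+\Delta_e(i\mid x+B)/c_i\big)$ for all $i$
      \tcp*{$e$ is light}
    }{
      $\beta\gets\beta+\kappa_e(x)$ \tcp*{$e$ is heavy}
    }
    With probability $p$, buy the batch: $x\gets x+B$\;
  }
\end{algorithm}

\subsection{The Analysis}

\begin{theorem}\label{thm:main}
  \textsc{Reweight} satisfies
  $\EE[\ALG]\le\big(6+3\ln m+14\ln(n+1)\big)\cdot\OPT$.
\end{theorem}

Let $x^t,w^t,W_t,\beta_t$ be the values at the start of time $t$, and let $B^t$
be the batch drawn from $\mu^t$ at that time. Let $\cH^t$ be the history before
time $t$, and let $\cU^t:=\{e^t,\dots,e^n\}$. Given $\cH^t$, the element $e^t$
is uniform in $\cU^t$ and independent of $B^t$.

Call $f\in\cU^t$ \emph{light} at time $t$ if $\kappa_f(x^t)\le\beta_t$, and
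\emph{heavy} otherwise. Define
\[
  p^t_f:=\min\Big(1,\frac{\kappa_f(x^t)}{\beta_t}\Big)
  \qquad\text{and}\qquad
  g^t_f:=\begin{cases}
    \dfrac{\kappa_f(x^t)-\kappa_f(x^t+B^t)}{\beta_t}&\text{if $f$ is light,}\\[1ex]
    0&\text{if $f$ is heavy.}
  \end{cases}
\]
Note that $0\le g^t_f\le p^t_f$. We call $g_t:=g^t_{e^t}$ the \emph{gain} at
time $t$; it plays the role of $q$ in the warm-up. We show that the total gain
is small, that it bounds the weights, and that the two together bound the cost.

\subsubsection{Coverage Bounds the Gains}

This is the only step that uses the random order.

\begin{lemma}[Total Gain]\label{lem:gain}
  $\EE\big[\sum_tg_t\big]\le2\ln(n+1)$.
\end{lemma}

\begin{proof}
  Let $\Phi_t:=\sum_{f\in\cU^t}p^t_f$, so that $\Phi_1\le n$ and $\Phi_{n+1}=0$.
  No term of this sum ever increases, because $x$ and $\beta$ never decrease.
  Condition on $\cH^t$ and $B^t$. This fixes
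  $G:=\sum_{f\in\cU^t}g^t_f\le\Phi_t$, and gives $\EE[g_t]=G/|\cU^t|$.

  Suppose $e^t=e$. The term of $e$ leaves the sum, so $\Phi$ drops by at least
  $p^t_e$. Moreover, the batch is bought with probability $p^t_e$. In that case
  the term of every $f\in\cU^t$, including $e$, drops by at least $g^t_f$, so
  $\Phi$ drops by at least $G$. The expected drop is therefore at least
  $\max(p^t_e,\,p^t_eG)\ge p^t_e(1+G)/2$. Averaging over $e\in\cU^t$ and using
  $\Phi_t\ge G$,
  \[
    \EE[\Phi_t-\Phi_{t+1}]\;\ge\;\frac{\Phi_t\,(1+G)}{2|\cU^t|}
    \;\ge\;\frac{(1+\Phi_t)\,G}{2|\cU^t|}\;=\;\frac{1+\Phi_t}{2}\cdot\EE[g_t].
  \]
  By concavity,
  $\ln(1+\Phi_t)-\ln(1+\Phi_{t+1})\ge(\Phi_t-\Phi_{t+1})/(1+\Phi_t)$. Hence
  $\ln(1+\Phi)$ drops by at least $\EE[g_t]/2$ in expectation. Remove the
  conditioning and sum over $t$.
\end{proof}

\subsubsection{The Gains Bound the Weights}

\begin{lemma}[Total Weight]\label{lem:weight}
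  $\EE[\ln W_{n+1}]\le\ln m+\EE\big[\sum_tg_t\big]$.
\end{lemma}

\begin{proof}
  Condition on $\cH^t$ and $e^t=e$. If $e$ is heavy or $\kappa_e(x^t)=0$, the
  weights do not change. Otherwise $\beta_t>0$, and
  \[
    \ln\frac{W_{t+1}}{W_t}\;\le\;\frac{W_{t+1}-W_t}{W_t}
    \;=\;\sum_i\frac{w^t_i}{c_iW_t}\,\Delta_e(i\mid x^t+B^t)
    \;=\;\frac1{\beta_t}\sum_i\mu^t_i\,\Delta_e(i\mid x^t+B^t).
  \]
  By Lemma~\ref{lem:tel}(b), the right side has expectation at most $\EE[g_t]$.
  Remove the conditioning, sum over $t$, and use $W_1=m$.
\end{proof}

\subsubsection{The Gains and Weights Bound the Cost}

Let $K:=\sum_t\kappa_{e^t}(x^t)$ be the total augmentation cost.

\begin{lemma}[Total Cost]\label{lem:cost}
  In every run, $K\le\big(3+2\sum_tg_t+\log_2W_{n+1}\big)\cdot\OPT$.
\end{lemma}

\begin{proof}
  Let $z$ attain $\OPT$, and write $\ell_e:=\kappa_e(z)$, so that
  $\OPT=\ip{c,z}+\sum_e\ell_e$. By Lemma~\ref{lem:tel}(a), for all $e$ and $x$,
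  \begin{equation}\label{eq:cert}
    \kappa_e(x)\le\ell_e+\sum_iz_i\,\Delta_e(i\mid x).
  \end{equation}
  In particular $\kappa_e(x)\le\OPT$. A heavy arrival raises the budget to
  $\beta+\kappa_e(x)<2\kappa_e(x)$, so $\beta\le2\,\OPT$ at all times. The
  payments for heavy arrivals add up to the final value of $\beta$, and hence to
  at most $2\,\OPT$.

  If $e^t$ is light, the definition of $g_t$ and \eqref{eq:cert} give
  \begin{equation}\label{eq:light}
    \kappa_{e^t}(x^t)\;=\;\beta_tg_t+\kappa_{e^t}(x^t+B^t)
    \;\le\;2\,\OPT\cdot g_t+\ell_{e^t}+\sum_iz_i\,\delta^t_i,
  \end{equation}
  where $\delta^t_i:=\Delta_{e^t}(i\mid x^t+B^t)\in[0,c_i]$. In this step $w_i$
  is multiplied by $1+\delta^t_i/c_i\ge2^{\delta^t_i/c_i}$. Since
  $w^{n+1}_i\le W_{n+1}$, the sum of $\delta^t_i$ over all light arrivals is at
  most $c_i\log_2W_{n+1}$. Summing \eqref{eq:light} over the light arrivals thus
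  bounds their payments by
  $2\,\OPT\sum_tg_t+\sum_e\ell_e+\ip{c,z}\log_2W_{n+1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Given $\cH^t$ and $e^t$, the expected cost of the resources bought at time $t$
  is $p^t_{e^t}\beta_t\le\kappa_{e^t}(x^t)$. So $\EE[\ALG]\le2\,\EE[K]$, and
  Lemmas~\ref{lem:gain}--\ref{lem:cost} give
  \[
    \EE[\ALG]\le2\Big(3+4\ln(n+1)+\frac{\ln m+2\ln(n+1)}{\ln2}\Big)\cdot\OPT.
    \qedhere
  \]
\end{proof}

\section{Applications}\label{sec:applications}

It remains to choose an admissible $\kappa_e$ for each problem, and to serve
each arrival at cost $O(\kappa_{e^t}(x^t))$. Resources bought for the latter
purpose are \emph{backups}, and are not recorded in $x$. As usual, we assume the
instance is feasible.

\subsection{Set Cover, Set Multicover, and Non-Metric Facility Location}

We treat these together, as cases of \emph{fault-tolerant} non-metric facility
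location. Opening facility $i$ costs $c_i$. Client $e$ arrives with an integer
demand $b_e\ge1$ and arbitrary distances $d_{ie}\in[0,\infty]$. It must be
connected at once to $b_e$ distinct open facilities, and we pay the distance to
each. Taking $b_e=1$ gives non-metric facility location. Taking $d_{ie}=0$ when
set $i$ contains $e$, and $d_{ie}=\infty$ otherwise, gives weighted set
multicover. Doing both gives weighted set cover.

\begin{theorem}\label{thm:fl}
  Random-order fault-tolerant non-metric facility location has an
  $O(\log mn)$-competitive algorithm.
\end{theorem}

\begin{proof}
  Fix a client $e$. The \emph{price} $\pi_i(x)$ of facility $i$ is $d_{ie}+c_i$
  if $x_i=0$, and $d_{ie}$ otherwise. Let $\kappa_e(x)$ be the sum of the $b_e$
  smallest prices, and let $\theta(x)$ be the $b_e$th smallest price. If
  $x_i\ge1$, then $\Delta_e(i\mid x)=0$. If $x_i=0$, then
  \[
    \Delta_e(i\mid x)=\min\big(c_i,\,(\theta(x)-d_{ie})_+\big).
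  \]
  Indeed, if $\pi_i(x)\le\theta(x)$, then $i$ can be counted among the $b_e$
  cheapest facilities, and opening it saves $c_i$. Otherwise, opening it lets it
  replace a facility of price $\theta(x)$, which saves
  $(\theta(x)-d_{ie})_+\le c_i$. As $\theta$ is non-increasing in $x$, the
  function $\kappa_e$ is admissible.

  Run \textsc{Reweight}, and open facility $i$ as soon as $x_i\ge1$. Connect
  $e^t$ to its $b_{e^t}$ cheapest facilities under the prices $\pi(x^t)$, opening
  any closed ones as backups. This costs at most $\kappa_{e^t}(x^t)$, so the
  total cost is at most $\ALG$. Taking $z$ to be the indicator vector of the
  optimal facilities shows that $\OPT$ is at most the offline optimum. Now apply
  Theorem~\ref{thm:main}.
\end{proof}

\subsection{Covering Integer Programs}\label{sec:cip}

Here we want $\min\{\ip{c,z}\mid Az\ge1,\ z\in\Z_+^m\}$, where the rows $A_e$ of
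$A\in[0,1]^{n\times m}$ arrive in random order. Each row must be satisfied on
arrival, and variables may only increase.

\begin{theorem}\label{thm:cip}
  Random-order covering integer programs have an $O(\log mn)$-competitive
  algorithm.
\end{theorem}

\begin{proof}
  Let $\rho_e:=\min\{c_i/A_{ei}\mid A_{ei}>0\}$ and
  $\kappa_e(x):=\rho_e\,(1-\ip{A_e,x})_+$. Then
  \[
    \Delta_e(i\mid x)=\rho_e\cdot\min\big(A_{ei},\,(1-\ip{A_e,x})_+\big)
  \]
  is non-increasing in $x$ and lies in $[0,c_i]$, so $\kappa_e$ is admissible.
  Every feasible $z$ has $\kappa_e(z)=0$ for all $e$, so $\OPT$ is at most the
  offline optimum.

  Run \textsc{Reweight}, and buy two copies of everything it buys. This
  satisfies the row $e=e^t$ if $\ip{A_e,x^t}\ge1/2$. Otherwise, take the column
  $i$ attaining $\rho_e$, and buy $\lceil1/A_{ei}\rceil\le2/A_{ei}$ copies of it
  as a backup. These cost at most $2\rho_e\le4\kappa_e(x^t)$. The total cost is
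  at most $4\,\ALG$, and Theorem~\ref{thm:main} applies.
\end{proof}

In both applications, a step of \textsc{Reweight} evaluates $m$ explicit
marginals. The entries of $x$ are integers of polynomial length, and each weight
is a product of at most $n$ rationals of polynomial length. So the algorithms
run in polynomial time, which completes the proof of the theorem in the
introduction.

\section{Closing Remarks}

The optimum enters our analysis only through inequality~\eqref{eq:cert}, which
also holds for fractional solutions. For a covering program, any $z\ge0$ with
$Az\ge1$ satisfies it with $\ell_e=0$, because
$\Delta_e(i\mid x)\ge A_{ei}\,\kappa_e(x)$. For facility location, take
connections $0\le y_{ie}\le z_i\le1$ with $\sum_iy_{ie}=b_e$, and let
$\ell_e=\sum_iy_{ie}d_{ie}$. Then \eqref{eq:cert} holds because
$d_{ie}+\Delta_e(i\mid x)\ge\min(\theta(x),\pi_i(x))$, and the $b_e$ smallest of
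these minima sum to $\kappa_e(x)$. Our guarantees therefore also hold against
the linear programming relaxations.

\paragraph{Future Directions.}
We do not resolve the question of covering programs with general box
constraints, raised in~\cite{GKL21,GMR25}. Admissible functions cannot
approximate the augmentation cost there. Consider binary variables of unit cost,
and a row with one coefficient $1$ and $k$ coefficients $1/k$. As the small
columns are bought, the augmentation cost stays at $1$ until the last of them
brings it to $0$. An admissible function lying between this cost and a
$1/\alpha$ fraction of it saves at least $1/\alpha$ on the last small column,
and hence on each of them. This forces $\alpha\ge k$. Can the growth of the
weights be charged to some other measure of progress on such rows?

\end{document}
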